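\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the bounds for the monotone-delta problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{42A38, 30D15, 41A17}
\keywords{Monotone-delta problem, extremal function, entire function of exponential type, Legendre polynomials}

\begin{abstract}
The monotone-delta problem asks for the least integral $\mathcal{A}_1$ of a nonnegative, radially decreasing function of exponential type at most $2\pi$ that equals $1$ at the origin. Chirre, Dimitrov, Quesada-Herrera and Sousa proved that an even extremizer exists, located its zeros, and obtained $1.2750<\mathcal{A}_1<1.27714$ from a certified eigenvalue computation for a matrix of order $3010$. We give a proof of their theorem that can be checked by hand. A single test function with four terms yields both bounds, and it improves the lower one to $1.2771$.
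\end{abstract}

\maketitle

\section{Introduction}

This note concerns an extremal problem for bandlimited functions under a monotonicity constraint. Recall that an entire function $f$ has exponential type at most $\sigma$ when $f(z)=O(e^{(\sigma+\varepsilon)|z|})$ for each $\varepsilon>0$, and that it is called real when $f(\R)\subset\R$. We put $f^*(z)=\overline{f(\overline z)}$. The Paley--Wiener space $PW^2$ is formed by the entire functions of exponential type at most $\pi$ that are square integrable on $\R$. It carries the inner product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|_2$ of $L^2(\R)$.

\subsection{The monotone-delta problem}
A function $f$ of exponential type at most $2\pi$ that is nonnegative and integrable on $\R$ satisfies $\|f\|_1\ge f(0)$, with equality for the Fej\'er kernel. This settles the classical one-delta problem; see Holt and Vaaler \cite{HV} for its counterpart in several variables. The Fej\'er kernel oscillates, and Vaaler asked what happens when oscillation is forbidden (see \cite{CGO, CDQS}).

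Let $\mathcal{F}_1$ be the class of real entire functions of exponential type at most $2\pi$ that, on $\R$, are nonnegative, integrable and \emph{radially decreasing}, meaning nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. The \emph{monotone-delta problem} asks for
$$
\mathcal{A}_1=\inf_{\substack{f\in\mathcal{F}_1\\ f(0)\neq0}}\frac{\|f\|_1}{f(0)}.
$$
We prove the following statement.

\begin{theorem}\label{main}
The monotone-delta problem has these properties.
\begin{itemize}
\item[(a)] The infimum is attained by an even function $F\in\mathcal{F}_1$ with $F(0)=1$.
\item[(b)] Every zero $w$ of every even extremizer satisfies $|\re w|>|\im w|>0$.
\item[(c)] One has $1.2771<\mathcal{A}_1<1.27714$.
\end{itemize}
\end{theorem}

With $1.2750$ in place of $1.2771$, this is the theorem of Chirre, Dimitrov, Quesada-Herrera and Sousa \cite[Theorem 1]{CDQS}. They conjectured that $\mathcal{A}_1=1.2771\ldots$, and part (c) confirms this. We do not address their finer prediction $\mathcal{A}_1=1.277135042\ldots$.

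Parts (a) and (b) already have short proofs in \cite{CDQS}, and we follow them with small economies. Our contribution is the proof of (c). As in \cite{CDQS}, Krein's factorization turns the problem into one about a quotient of quadratic forms. From that point the original argument restricts to one parity by a theorem from \cite{CGO}, and expands in a basis for which the matrix entries are sine and cosine integrals. It then shows that truncating the matrix at order $d$ costs $O(\sqrt{\log d}/d)$, and computes the top eigenvalue for $d=3010$ in ball arithmetic.

None of these steps is needed here. Sampling at the integers shows that the quotient is at least $2$, and so far from extremal, on a subspace of codimension one. It therefore suffices to examine one function $v$ outside that subspace, together with its interaction with the subspace. In the Legendre basis this amounts to computing four rational numbers and one elementary integral. The same four numbers give the upper bound.

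\subsection{Related work}
Carneiro et al.\ \cite{CGO} solved the analogous problem in every even dimension by means of de Branges spaces. Our Lemma \ref{gap} rests on a form of Wirtinger's inequality, and inequalities of this kind are studied there in much greater generality.

Two other ingredients are classical. The device of bounding an extreme eigenvalue through the residual of a trial vector and a spectral gap is due to Temple \cite{Temple}; we use it by completing a square. The Legendre basis is suggested by hydrodynamics. On the Fourier side, the form $B$ defined below is a multiple of the logarithmic energy of a density of mean zero on an interval, and this energy governs the sloshing of a fluid under a dock with a gap. The eigenvalues of that problem were computed numerically, using expansions in orthogonal polynomials, by Davis \cite{Davis}, by Henrici, Troesch and Wuytack \cite{HTW}, and by Miles \cite{Miles}. We claim no novelty for the basis or for the matrix in Lemma \ref{matrix}, and we use no result from these papers.

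\subsection{Classical tools}
Apart from textbook identities for Legendre polynomials and Bessel functions, recalled in Section \ref{sec:legendre}, we rely on three standard theorems on functions of exponential type.
\begin{itemize}
\item[(T1)] If $f$ has exponential type at most $2\pi$ and $|f|\le1$ on $\R$, then $|f(z)|\le e^{2\pi|\im z|}$ on $\C$ \cite[Theorem 6.2.4]{Boas}.
\item[(T2)] (Krein) If $\Phi$ has exponential type at most $2\pi$ and is nonnegative and integrable on $\R$, then $\Phi=gg^*$ for some $g\in PW^2$ \cite[p.~154]{Ach}.
\item[(T3)] (Paley--Wiener \cite[Theorem 6.8.1]{Boas}) The elements of $PW^2$ are exactly the functions
\begin{equation}\label{PW}
g(z)=\frac12\int_{-1}^1u(t)\,e^{\pi izt}\,\dd t,\qquad u\in L^2(-1,1).
\end{equation}
By the identities of Plancherel and Parseval, they satisfy
\begin{equation}\label{Parseval}
\|g\|_2^2=\frac12\int_{-1}^1|u(t)|^2\,\dd t=\sum_{k\in\Z}|g(k)|^2.
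\end{equation}
\end{itemize}

\section{Proof of Theorem \ref{main}: the qualitative part}

\subsection{Proof of (a)}
The constant $\mathcal{A}_1$ is finite by part (c), whose proof does not use this section. Choose $f_n\in\mathcal{F}_1$ with $f_n(0)=1$ and $\|f_n\|_1\to\mathcal{A}_1$. Taking even parts preserves these properties, so we may assume that each $f_n$ is even. Since $0\le f_n\le1$ on $\R$, (T1) gives $|f_n(z)|\le e^{2\pi|\im z|}$. By Montel's theorem a subsequence converges locally uniformly to an entire function $F$ that obeys the same bound. This function is even, nonnegative and radially decreasing on $\R$, with $F(0)=1$, and $\|F\|_1\le\mathcal{A}_1$ by Fatou's lemma. Hence $F$ is an extremizer.

\subsection{Proof of (b)}
Let $w$ be a zero of an even extremizer $F$. If $w$ were real, monotonicity would make $F$ vanish on a half-line, and hence identically. Thus $\im w\ne0$. Suppose that $|\re w|\le|\im w|$, which means that $\re(w^{-2})\le0$, and put
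$$
p(z)=\begin{cases}
1-w^{-2}z^2&\text{if }\re w=0,\\
(1-w^{-2}z^2)(1-\overline w^{\,-2}z^2)=1-2\re(w^{-2})z^2+|w|^{-4}z^4&\text{otherwise.}
\end{cases}
$$
The zeros of $p$ are simple, and they are zeros of $F$ because $F$ is real and even. So $F/p$ is entire, of exponential type at most $2\pi$. Moreover, $p$ is a nonconstant even polynomial with nonnegative coefficients and $p(0)=1$. It follows that $F/p$ belongs to $\mathcal{F}_1$, agrees with $F$ at the origin, and has a strictly smaller integral. This contradicts the extremality of $F$.

\section{Proof of Theorem \ref{main}: the quantitative part}

\subsection{Passing to a quadratic form}
Let $PW_0^2=\{g\in PW^2: g(0)=0\}$. If $g\in PW^2_0$, then $g(z)/z$ belongs to $PW^2$. We may therefore define a Hermitian form on $PW_0^2$ by
$$
B(g,h)=\int_{-\infty}^\infty\frac{g(x)\overline{h(x)}}{|x|}\,\dd x .
$$
Our first lemma is a version of the representation lemma in \cite[Section 3.1]{CDQS}.

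\begin{lemma}\label{rep}
For each $f\in\mathcal{F}_1$ there is $g\in PW_0^2$ such that
\begin{equation}\label{dictionary}
\|f\|_1=\|g\|_2^2\qquad\text{and}\qquad 2f(0)=B(g,g).
\end{equation}
Conversely, for each odd $g\in PW^2$ there is $f\in\mathcal{F}_1$ such that \eqref{dictionary} holds.
\end{lemma}

\begin{proof}
Let $f\in\mathcal{F}_1$. The function $\Phi(z)=-zf'(z)$ is nonnegative on $\R$, and it has exponential type at most $2\pi$ by Cauchy's estimate. Being integrable and radially decreasing, $f$ tends to $0$ at $\pm\infty$, so
\begin{equation}\label{tails}
f(\pm x)=\int_x^\infty\frac{\Phi(\pm t)}{t}\,\dd t\qquad(x\ge0).
\end{equation}
Taking $x=0$ gives $2f(0)=\int_\R\Phi(t)|t|^{-1}\,\dd t$. Integrating in $x$ gives $\|f\|_1=\int_\R\Phi(t)\,\dd t$, by Tonelli's theorem. Now (T2) provides $g\in PW^2$ with $\Phi=gg^*$, and $g(0)=0$ because $\Phi(0)=0$. This proves \eqref{dictionary}.

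If $g\in PW^2$ is odd, then $\Phi=gg^*$ is even and vanishes at the origin. The function
$$
f(z)=\frac12B(g,g)-\int_0^z\frac{\Phi(\zeta)}{\zeta}\,\dd\zeta
$$
is real entire, has exponential type at most $2\pi$, and satisfies \eqref{tails}. Hence it is nonnegative and radially decreasing, and \eqref{dictionary} follows as before. In particular $f$ is integrable.
\end{proof}

The next lemma disposes of a subspace of codimension one in $PW^2_0$.

\begin{lemma}\label{gap}
If $h\in PW^2$ and $h(0)=h'(0)=0$, then $B(h,h)\le\|h\|_2^2$.
\end{lemma}

\begin{proof}
The function $q(z)=h(z)/z$ lies in $PW^2$ and vanishes at $0$, so $|q(k)|\le|h(k)|$ for every $k\in\Z$. By \eqref{Parseval} we have $\|q\|_2\le\|h\|_2$, and the Cauchy--Schwarz inequality gives $B(h,h)\le\|q\|_2\|h\|_2\le\|h\|_2^2$.
\end{proof}

\subsection{The Legendre basis}\label{sec:legendre}
For $n\ge0$, let $e_n$ be the function \eqref{PW} with $u=P_n$, the Legendre polynomial of degree $n$. It has the same parity as $n$. The $P_n$ form an orthogonal basis of $L^2(-1,1)$ with $\int_{-1}^1P_n^2=2/(2n+1)$. By (T3), every $g\in PW^2$ thus has an orthogonal expansion $g=\sum_{n\ge0}c_ne_n$, and
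\begin{equation}\label{expansion}
\|g\|_2^2=\sum_{n\ge0}\frac{|c_n|^2}{2n+1},\qquad g(0)=c_0,\qquad g'(0)=\frac{\pi i}{3}\,c_1 .
\end{equation}
The last two identities follow from \eqref{PW}, since $P_0(t)=1$ and $P_1(t)=t$.

In terms of the spherical Bessel functions $j_n$ one has $e_n(z)=i^nj_n(\pi z)$. We recall that
\begin{equation}\label{recurrence}
(2n+1)\,\frac{j_n(x)}{x}=j_{n-1}(x)+j_{n+1}(x)\qquad(n\ge1),
\end{equation}
and that $\psi_n(x)=xj_n(x)$ vanishes at $0$, solves $\psi_n''=\big(n(n+1)x^{-2}-1\big)\psi_n$, and satisfies
$$
\psi_n(x)=\sin\left(x-\tfrac{n\pi}{2}\right)+o(1),\qquad \psi_n'(x)=\cos\left(x-\tfrac{n\pi}{2}\right)+o(1)\qquad(x\to+\infty);
$$
see \cite[Sections 10.47--10.54]{DLMF}. The following formula is a special case of the Weber--Schafheitlin integral \cite[Section 13.41]{Watson}. We include its derivation by the usual Wronskian argument.

\begin{lemma}\label{matrix}
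Let $m$ and $n$ be odd positive integers, and put $s=n(n+1)$. Then
\begin{equation}\label{entries}
B(e_m,e_n)=\frac{-4}{\big(s-m(m-1)\big)\big(s-(m+1)(m+2)\big)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ge0$ be even. The differential equation gives $(\psi_n'\psi_k-\psi_n\psi_k')'=(s-k(k+1))\,j_kj_n$. Integrating over $(0,\infty)$, we find
$$
\int_0^\infty j_k(x)j_n(x)\,\dd x=\frac{\sin\big((n-k)\pi/2\big)}{s-k(k+1)}.
$$
Put $\epsilon=i^{m-n}\in\{1,-1\}$. The numerator equals $\epsilon$ for $k=m-1$ and $-\epsilon$ for $k=m+1$. By \eqref{recurrence},
$$
B(e_m,e_n)=2\epsilon\int_0^\infty\frac{j_m(x)j_n(x)}{x}\,\dd x
=\frac{2}{2m+1}\left(\frac1{s-m(m-1)}-\frac1{s-(m+1)(m+2)}\right),
$$
which is \eqref{entries}.
\end{proof}

\subsection{Proof of (c): the upper bound}
We set
$$
v=126\,e_1-50\,e_3+e_5-e_7,\qquad \lambda=1.566,\qquad Q(g,h)=B(g,h)-\lambda\langle g,h\rangle,
$$
and define the residuals $r_n=Q(v,e_n)$ for $n\ge1$. (The pair $(\lambda,v)$ is a rounded top eigenpair of $B$ on the span of $e_1,e_3,e_5,e_7$. This explains the choice but is not used.) By parity, $r_n=0$ for even $n$. From \eqref{entries} and $\|e_n\|_2^2=1/(2n+1)$ we obtain the exact values
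\begin{equation}\label{residuals}
\begin{aligned}
r_1&=\frac{126}{2}+\frac{50}{18}-\frac1{180}+\frac1{700}-\frac{126\lambda}{3}&&=\frac{52}{31500},\\[3pt]
r_3&=-\frac{126}{18}-\frac{50}{12}-\frac1{60}+\frac1{450}+\frac{50\lambda}{7}&&=\frac{145}{31500},\\[3pt]
r_5&=-\frac{126}{180}+\frac{50}{60}+\frac1{30}+\frac1{126}-\frac{\lambda}{11}&&=\frac{1015+\frac6{11}}{31500},\\[3pt]
r_7&=-\frac{126}{700}+\frac{50}{450}-\frac1{126}-\frac1{56}+\frac{\lambda}{15}&&=\frac{306.1}{31500}.
\end{aligned}
\end{equation}
Hence $Q(v,v)=126r_1-50r_3+r_5-r_7$ lies between $11/31500$ and $12/31500$, and in particular
\begin{equation}\label{Qv}
0<Q(v,v)<0.001.
\end{equation}
The left inequality says that $B(v,v)>\lambda\|v\|_2^2$. Since $v$ is odd, Lemma \ref{rep} gives
$$
\mathcal{A}_1\le\frac{2\|v\|_2^2}{B(v,v)}<\frac{2}{1.566}<1.27714 .
$$

\subsection{Proof of (c): the lower bound}
We first check that the remaining residuals are small too. Let $n\ge9$ be odd, so that $s=n(n+1)\ge90$, and write $\beta_m=-B(e_m,e_n)$. By \eqref{entries} we have $0<\beta_1<\beta_3<\beta_5<\beta_7$ and
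$$
\frac{\beta_3}{\beta_1}=\frac{s}{s-20}<2,\qquad
\frac{\beta_7}{\beta_1}=\frac{s}{s-42}\cdot\frac{s-6}{s-72}\le\frac{90}{48}\cdot\frac{84}{18}<9 .
$$
So $-r_n=126\beta_1-50\beta_3+\beta_5-\beta_7$ lies between $0$ and $76\beta_1$, whence $|r_n|\le304/(s-6)^2$. Using \eqref{residuals} for $n=3,5,7$, and comparing the rest of the series with the integral of a decreasing function, we get
\begin{equation}\label{R}
\begin{aligned}
\sum_{n\ge2}(2n+1)r_n^2&\le7(0.005)^2+11(0.033)^2+15(0.01)^2+\int_8^\infty\frac{304^2\,(2x+1)}{(x^2+x-6)^4}\,\dd x\\
&<0.014+\frac{304^2}{3\cdot66^3}<\frac18 .
\end{aligned}
\end{equation}

Now let $g=\sum_{n\ge1}c_ne_n$ be an arbitrary element of $PW_0^2$. With $\alpha=c_1/126$ we can write
$$
g=\alpha v+h,\qquad h=\sum_{n\ge2}d_ne_n .
$$
By \eqref{expansion} we have $\|g\|_2^2\ge|c_1|^2/3=5292\,|\alpha|^2$ and $h(0)=h'(0)=0$. Lemma \ref{gap} then gives
$$
Q(h,h)\le(1-\lambda)\|h\|_2^2=-0.566\,\|h\|_2^2 .
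$$
The number $Q(v,h)$ is the inner product of the $L^2$ function $v(x)/|x|-\lambda v(x)$ with $h$, so it may be computed term by term. The Cauchy--Schwarz inequality, \eqref{expansion} and \eqref{R} yield
$$
|Q(v,h)|=\Big|\sum_{n\ge2}r_n\overline{d_n}\Big|\le\frac{\|h\|_2}{\sqrt8}.
$$
Combining these estimates with \eqref{Qv} and completing the square in $\|h\|_2$, we arrive at
$$
Q(g,g)\le0.001\,|\alpha|^2+\frac{2|\alpha|\,\|h\|_2}{\sqrt8}-0.566\,\|h\|_2^2
\le\left(0.001+\frac1{8\cdot0.566}\right)|\alpha|^2\le\frac{|\alpha|^2}{4}\le\frac{\|g\|_2^2}{21168}.
$$
Since $1/21168<0.000048$, this shows that $B(g,g)\le1.566048\,\|g\|_2^2$ for every $g\in PW_0^2$. By Lemma \ref{rep},
$$
\mathcal{A}_1\ge\frac{2}{1.566048}>1.2771,
$$
where the last step holds because $1.2771\cdot1.566048=1.9999999008$. The proof of Theorem \ref{main} is complete. \qed

\end{document}
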